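\documentclass{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\spn}{Span}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HP}[1]{(\mathrm{H}_{#1})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem*{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}

\begin{document}

\title[Mordell-Weil Generators for Cubic Hypersurfaces]{On Mordell-Weil Generators for Cubic Hypersurfaces\\ of Dimension at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth cubic hypersurface of dimension $n$ over a global field $K$. Manin's Mordell-Weil problem asks whether all of $X(K)$ can be reached from finitely many points by drawing secants and tangents. For $K=\Q$ the answer is known to be positive when $n\ge 29$. We prove that it is positive for every $n\ge4$ when $K$ is a function field of characteristic at least $5$. Over an arbitrary number field we prove it for $n\ge10$, and deduce it for $n\ge5$ from the Hasse principle for cubic surfaces with transitive Galois action on their lines. The same deduction applies to fourfolds, subject to a condition at the places above $3$.

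The main observation is that on a tangent hyperplane section of $X$, a tangent followed by a secant is a reflection for the second fundamental form. This brings an orthogonal group into the problem, which takes the place of the missing group law.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a smooth plane cubic over a global field $K$. By the Mordell-Weil Theorem, finitely many points of $E(K)$ suffice to produce all the others by the chord and tangent construction. The construction makes sense on a cubic hypersurface of any dimension, although it no longer comes from a group law. Our subject is the corresponding finiteness theorem.

Let $X\subset\PP^{n+1}$ be a smooth cubic hypersurface over $K$. We call a subset $\Sigma\subseteq X(K)$ \emph{saturated} if it has the following property: whenever $\ell\not\subset X$ is a $K$-line with $\ell\cdot X=x_1+x_2+x_3$ and $x_1,x_2\in\Sigma$, we have $x_3\in\Sigma$. The points $x_i$ need not be distinct. For $B\subseteq X(K)$ let $\spn(B)$ be the smallest saturated set containing $B$. Following Siksek \cite{Si}, put
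\[
r(X,K)=\min\{\#B:\spn(B)=X(K)\}.
\]
Manin \cite[page 3]{Ma} asks if $r(X,K)$ is finite. Kanevsky and Manin \cite{KM} treat some rational surfaces, using a modified composition law. Siksek \cite{Si} shows that one point generates a surface containing two skew $K$-lines. Papanikolopoulos and Siksek \cite{PS} show that $r(X,\Q)=1$ for all $X$ of dimension $n\ge48$, and Brandes and Dietmann \cite[Theorem A.1]{BD} lower this to $n\ge29$, which is the best published bound that we know of. These last two results rest on finding rational points on intersections of a quadric and a cubic in $\PP^n$. For $n=4$ such an intersection is in general a K3 surface, and a different method is called for.

\begin{thm}\label{thm:ff}
Let $K$ be a global function field of characteristic at least $5$. Let $X$ be a smooth cubic hypersurface over $K$ of dimension $n\ge4$. Then $r(X,K)<\infty$.
\end{thm}

The deepest arithmetic ingredient of the proof is the function field case of the following statement, which is a consequence of theorems of Tian \cite{Ti} and of Alexeev and Schreieder \cite{AS}.

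\begin{conj}\label{conj}
Let $S$ be a smooth cubic surface over $K$ whose $27$ lines form a single Galois orbit. If $S$ has points over all completions of $K$, then $S(K)\neq\emptyset$.
\end{conj}

These surfaces have no Brauer-Manin obstruction. Over number fields Conjecture~\ref{conj} is therefore a special case of the conjecture of Colliot-Th\'el\`ene and Sansuc \cite{CTS} that is recalled in \cite[Conjecture 1.1]{Si}. It makes no claim about weak approximation.

\begin{thm}\label{thm:nf}
Let $X$ be a smooth cubic hypersurface of dimension $n$ over a number field $K$. Then $r(X,K)<\infty$ in each of the following cases.
\begin{enumerate}
\item[(a)] $n\ge10$, or $n=9$ and $K=\Q$.
\item[(b)] $n\ge5$, and Conjecture~\ref{conj} holds over $K$.
\item[(c)] $n=4$, Conjecture~\ref{conj} holds over $K$, and the second fundamental form at some point of $X(K)$ has a non-singular zero over $K_v$ for every $v\mid3$.
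\end{enumerate}
\end{thm}

Both theorems come from a local-global principle for generation. We call $\Sigma\subseteq X(K)$ \emph{dense} if it has the same closure as $X(K)$ in $X(\A_K)=\prod_vX(K_v)$.

\begin{thm}\label{thm:lg}
Under the hypotheses of Theorem~\ref{thm:ff} or Theorem~\ref{thm:nf}, the only dense saturated subset of $X(K)$ is $X(K)$.
\end{thm}

Our results fall short of a full answer to Manin's question. We prove nothing for surfaces or threefolds, or in characteristics $2$ and $3$, and parts (b) and (c) of Theorem~\ref{thm:nf} are conditional.

Here is the plan of the paper. Sections~\ref{sec:geom} and~\ref{sec:sat} contain geometric preliminaries. In Section~\ref{sec:wa} we find a finite set whose span is dense. From then on $\Sigma$ is a dense saturated set. The tangent hyperplane section $\Gamma_z$ at a general point $z\in X(K)$ meets a second tangent section in a smooth cubic of dimension $n-2$. In Section~\ref{sec:links} we apply the Hasse principle, reviewed in Section~\ref{sec:hp}, to these cubics, and conclude that $\Sigma$ meets $\Gamma_z$ whether or not $z$ belongs to $\Sigma$. Section~\ref{sec:orth} is the heart of the paper. There we show that $\Sigma\cap\Gamma_z$ is stable under a group generated by reflections. If the second fundamental form at $z$ is isotropic, this group contains all Eichler transformations, and membership of $\Sigma$ depends only on a square class. In Section~\ref{sec:good} we construct enough points with isotropic second fundamental form, and in Section~\ref{sec:proof} we dispose of the square classes and prove the theorems. We end by deducing that the analogue for $X$ of Siksek's group $H^0_S(K)$ is finite.

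\section{Some Geometry}\label{sec:geom}

Throughout, $K$ is a global field of characteristic different from $2$ and $3$, and $X\subset\PP(V)$ is a smooth cubic of dimension $n\ge4$ with $X(K)\ne\emptyset$. The word \emph{general} means: lying in a suitable dense Zariski open subset. A smooth cubic of dimension at least $2$ with a $K$-point is unirational \cite{Ko}, so we are free to choose general $K$-points on it.

Let $F(x)=F(x,x,x)$ define $X$, where $F(\cdot,\cdot,\cdot)$ is symmetric and trilinear. The tangent hyperplane $\Pi_x$ at $x$ is given by $F(x,x,\cdot)=0$, and we put $\Gamma_x=X\cap\Pi_x$. The Gauss map $x\mapsto\Pi_x$ is finite. Hence the hyperplane sections of $X$, as of any smooth cubic of dimension at least $3$, have isolated singularities and are geometrically integral.

Choose coordinates $(w:u)$ on $\Pi_x$ with $x=(1:0)$, where $u$ lies in a vector space $U=U_x$ of dimension $n$. Then
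\[
\Gamma_x:\quad wQ(u)+C(u)=0,
\]
where $C=C_x$ is cubic and $Q=Q_x$ is the \emph{second fundamental form}. The point $x$ is an \emph{Eckardt point} if $Q=0$. We put $\ip{u}{u'}=Q(u+u')-Q(u)-Q(u')$. The scheme $D_x\subset\PP(U)$ given by $Q=C=0$ parametrizes the lines of $X$ through $x$. Let $\Gamma_x^\circ\subset\Gamma_x$ be the open set where $Q(u)\neq0$; equivalently, it consists of the $y\in\Gamma_x$ with $F(x,y,y)\ne0$. Projection from $x$ identifies $\Gamma_x^\circ$ with the complement of the quadric in $\PP(U)$, and we write
\[
[u]=(-C(u)/Q(u):u)\in\Gamma_x^\circ .
\]
The line joining $x$ to $[u]$ cuts out $2x+[u]$. Suppose $q,q'$ are isotropic vectors with $\ip{q}{q'}C(q)C(q')\ne0$. Then three points $[s_iq+q']$ are cut out by a line exactly when
\begin{equation}\label{eqn:nodal}
s_1s_2s_3=-C(q')/C(q).
\end{equation}
Indeed, the relevant lines are $w=\mu(u)$ with $\mu$ linear, and $(C+\mu Q)(sq+q')$ runs through all cubics in $s$ with leading coefficient $C(q)$ and constant term $C(q')$.

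A line is \emph{transversal} if it meets $X$ in exactly three distinct points. If $x\ne y$ and the line $xy$ is not in $X$, its third point of intersection is
\[
x\circ y=t_x(y)=F(x,y,y)\,x-F(x,x,y)\,y .
\]
The map $t_x$ is defined away from the lines of $X$ through $x$. It is an involution of $X\setminus\Gamma_x$, and it contracts $\Gamma_x^\circ$ to $x$.

\begin{lem}\label{lem:rank}
The locus of $x\in X$ where $Q_x$ has rank $r$ has dimension at most $r$.
\end{lem}
\begin{proof}
We work over $\overline K$. Let $W$ be the affine cone over a smooth $d$-dimensional piece of this locus. The bilinear form $F(x,\cdot,\cdot)$ is the sum of a hyperbolic plane containing $x$ and a non-zero multiple of $Q_x$. Its radical $N_x$ thus has dimension $n-r$, and the $N_x$ form a vector bundle on $W$. Differentiating the identity $F(x,k,k)=0$, for a local section $k$, gives $F(\xi,k,k)=0$ for all $\xi$ tangent to $W$ at $x$. Also $F(x,x,\xi)=F(x,k,\xi)=0$. So for every $y\in\overline Kx+N_x$ the form $F(y,y,\cdot)$ vanishes on the tangent space to $W$, which has dimension $d+1$. As $X$ is smooth, $y\mapsto F(y,y,\cdot)$ is a finite morphism $\PP^{n-r}\to\PP^{n-d}$. Hence $d\le r$.
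\end{proof}

In particular there are finitely many Eckardt points, and
\[
Z=\{x\in X:\operatorname{rank}Q_x\le2\}
\]
has dimension at most $2$. Moreover $Q_x$ is non-degenerate for general $x$, so the Gauss map is generically unramified, and is birational onto its image by the reflexivity theorem \cite{Kl}. For $y\in X$ let
\[
R_y=\{a\in X:F(a,a,y)=0\}
\]
be the divisor of points whose tangent hyperplane contains $y$. Avoiding finitely many of the $R_y$, we can fix a dense open $X^\circ\subset X$, defined over $K$, such that for $z\in X^\circ$:
\begin{enumerate}
\item[(i)] $Q_z$ is non-degenerate and $z$ is the only singular point of $\Gamma_z$;
\item[(ii)] $\Gamma_z$ contains no Eckardt point, and $\dim(\Gamma_z\cap Z)\le1$.
\end{enumerate}
By (i), $D_z$ is a smooth, hence irreducible, complete intersection of dimension $n-3$.

\begin{lem}\label{lem:restr}
Let $z\in X^\circ$. For general $y\in\Gamma_z^\circ$, the restriction of $Q_y$ to the hyperplane of directions lying in $\Pi_z$ is non-degenerate.
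\end{lem}
\begin{proof}
Write $\Pi_z=\PP(V')$. If the lemma fails, then $F(y,\cdot,\cdot)$ has a non-zero radical vector $k$ on $V'$ for general $y$. Differentiating as above shows that $F(k,k,\cdot)=cF(y,y,\cdot)$ on $V'$ for some scalar $c$. If $s^2=-c$ then $sy+k$ is a singular point of $\Gamma_z$, and so equals $z$. But then $F(z,y,y)=0$, contradicting $y\in\Gamma_z^\circ$.
\end{proof}

\begin{lem}\label{lem:integral}
For general $(y,z)\in X\times X$ the scheme $R_y\cap\Pi_z$ is geometrically integral.
\end{lem}
\begin{proof}
If $R_y$ is singular at $a$ then $y\in\PP(\overline Ka+N_a)$. By Lemma~\ref{lem:rank} such pairs $(a,y)$ form a set of dimension at most $n$. So for general $y$ the singularities of $R_y$ are isolated. The pairs consisting of a smooth point of $R_y$ and a hyperplane tangent there form a variety of dimension $n$. Hence the hyperplanes tangent to $R_y$ at infinitely many points form a set of dimension at most $n-1$, and a general $\Pi_z$ is not among them. Thus $R_y\cap\Pi_z$ is a complete intersection of dimension $n-2\ge2$ with isolated singularities. It is therefore normal and connected.
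\end{proof}

Fix $z\in X^\circ$, and let $\pi$ be the rational map from $X$ to the dual space of $\Pi_z$ given by $\pi(z')=\Pi_{z'}\cap\Pi_z$. It is defined by the quadrics $F(z',z',\cdot)|_{V'}$. These vanish only at $z$, where their derivative in the direction $\nu$ is a non-zero multiple of $\ip{\nu}{\cdot}$. So $\pi$ becomes a morphism on the blow-up of $X$ at $z$, of degree $3\cdot2^n-1$, and
\begin{equation}\label{eqn:limit}
\pi(z')\to\{\ip{\nu}{u}=0\}\quad\text{as $z'\to z$ in the direction $\nu$}.
\end{equation}

\begin{lem}\label{lem:mono}
Let $z\in X^\circ$. For general $z'\in X$ the cubic $\Gamma_z\cap\Gamma_{z'}$ is smooth. If $n=4$, the lines on these surfaces form a geometrically irreducible cover of degree $27$ of an open subset of $X$.
\end{lem}
\begin{proof}
The first claim follows from Bertini's Theorem, as $\pi$ is dominant. Let $n=4$. The degree of $\pi$ is $47$, which is prime to $27$. So it suffices to prove the irreducibility of the variety of pairs $(H,\ell)$, where $H\subset\Pi_z$ is a hyperplane with $X\cap H$ smooth and $\ell\subset X\cap H$ is a line. This variety is \'etale over the space of hyperplanes, so each component has dimension $4$.

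Such an $\ell$ misses $z$. It is therefore given by $w=\mu(u)$ over a line $\lambda\subset\PP(U)$ on which $C=-\mu Q$. The curve $D_z$ contains no line, so $\lambda$ meets it in a divisor of degree $2$, and this divisor determines $\ell$. We obtain a map to the irreducible surface $\operatorname{Sym}^2D_z$ whose fibres are irreducible of dimension $2$ or empty. Every component must dominate this surface, so there is only one.
\end{proof}

The last lemma of this section is a classical fact about plane cubics.

\begin{lem}\label{lem:sat}
Let $m$ be a transversal line with $m\cdot X=x_1+x_2+x_3$, and let $\Pi$ be a plane containing $m$. Suppose that the lines $\ell_i=\Pi\cap\Pi_{x_i}$ are not in $X$, and write $\ell_i\cdot X=2x_i+y_i$. Then $y_1+y_2+y_3=m'\cdot X$ for a line $m'\not\subset X$.
\end{lem}
\begin{proof}
We use the same letter for a line in $\Pi$ and its equation. After scaling, $F|_\Pi=\ell_1\ell_2\ell_3+mq$ with $q$ quadratic. Comparing differentials at $x_i$ gives $q(x_i)=0$. So $q=mm'$ with $m'$ linear. No $\ell_i$ divides $m'$, since $\ell_i\not\subset X$. The lemma follows.
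\end{proof}

\section{Preliminaries on Saturated Sets}\label{sec:sat}

Let $\Sigma$ be saturated. If $x\in\Sigma$ then plainly $\Gamma_x^\circ(K)\subseteq\Sigma$. The next lemma and its proof are adapted from \cite{PS}.

\begin{lem}\label{lem:fill}
Let $x\in X(K)$ be a point that is not Eckardt.
\begin{enumerate}
\item[(i)] If $\Sigma$ contains the general $K$-point of $\Gamma_x$, then it contains every smooth $K$-point of $\Gamma_x$.
\item[(ii)] If $x\in\Sigma$ and $\ell\subset X$ is a $K$-line through $x$, then $\ell(K)\subseteq\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
If $y$ is a smooth $K$-point of $\Gamma_x$, then $t_y$ is an involution of the dense open subset $\Gamma_x\setminus\Gamma_y$. For general $a\in\Gamma_x^\circ(K)$ both $a$ and $t_y(a)$ lie in $\Sigma$, and (i) follows. For (ii), part (i) puts all but finitely many points of $\ell(K)$ in $\Sigma$. Given $y\in\ell(K)$, choose among them a non-Eckardt point $x'$ with $\Pi_{x'}\ne\Pi_y$, and apply (i) to $x'$.
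\end{proof}

We shall need a way of undoing the tangent construction. Let $\Sigma'$ be the set of $x\in X(K)$ such that, for a general $K$-line $\ell$ tangent at $x$, the residual point $\ell\cdot X-2x$ belongs to $\Sigma$. Then $\Sigma\subseteq\Sigma'$. By Lemma~\ref{lem:fill}, we have $\Gamma_x^\circ(K)\subseteq\Sigma$ for all $x\in\Sigma'$.

\begin{lem}\label{lem:half}
The set $\Sigma'$ is saturated.
\end{lem}
\begin{proof}
Let $m\cdot X=x_1+x_2+x_3$ with $x_1,x_2\in\Sigma'$. We may assume $x_3\neq x_1,x_2$. If $x_1=x_2$ then $x_3\in\Gamma^\circ_{x_1}(K)\subseteq\Sigma$. Otherwise $m$ is transversal, and for each $i$ the planes through $m$ correspond isomorphically to the lines tangent at $x_i$. Apply Lemma~\ref{lem:sat} to a general $K$-plane through $m$.
\end{proof}

\begin{lem}\label{lem:flex}
Suppose $\Sigma'=X(K)$. If $\ell\not\subset X$ is a $K$-line with $\ell\cdot X=3x$, then $x\in\Sigma$.
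\end{lem}
\begin{proof}
For $a\in X\setminus\Gamma_x$ let $\Pi$ be the plane spanned by $\ell$ and $a$. A line of $X$ inside $\Pi$ would meet $\ell$ at $x$, and so would equal $\Pi\cap\Pi_x=\ell$. Hence $X\cap\Pi$ is an integral cubic, and it has finitely many flexes. For general $a\in X(K)$ the line $xa$ is therefore transversal, and neither $a$ nor $b=x\circ a$ is a flex of $X\cap\Pi$. The tangents in $\Pi$ at $a$, $b$, $x$ have residual points $a'\in\Gamma_a^\circ(K)$, $b'\in\Gamma_b^\circ(K)$ and $x$. The first two lie in $\Sigma$, so $x\in\Sigma$ by Lemma~\ref{lem:sat}.
\end{proof}

\section{Weak Approximation and $\spn$}\label{sec:wa}

We recall two standard consequences of the Lang-Weil estimates. The second is due to Ekedahl \cite{Ek} for number fields.

\begin{lem}\label{lem:LW}
Let $W\to M$ be a morphism of smooth geometrically integral $K$-varieties.
\begin{enumerate}
\item[(i)] Suppose $M$ is projective and the morphism is smooth and surjective with geometrically integral fibres. Then $W(K_v)\to M(K_v)$ is onto for almost all $v$.
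\item[(ii)] Suppose the morphism is finite \'etale, and let $T$ be a finite set of places. There are a finite set of places $T'$ disjoint from $T$, and a non-empty open subset of $\prod_{v\in T'}M(K_v)$, such that the fibre above any $K$-point in this subset is connected.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), spread out and apply the Lang-Weil estimates and Hensel's Lemma. For (ii), let $G_0\subseteq G$ be the geometric and arithmetic monodromy groups. For each $g\in G_0$ choose a new large place, split in the field of constants of the Galois closure, and a point of $M$ over its residue field with Frobenius $g$. Let $G_x\subseteq G$ be the decomposition group of a $K$-point with these reductions. Then $G_xG_0=G$, so $G_x\cap G_0$ meets every conjugacy class of $G_0$. By Jordan's Theorem $G_x$ contains the transitive group $G_0$.
\end{proof}

The following proposition is in the spirit of Swinnerton-Dyer's work on surfaces \cite{SD2}. The use of $t_b$ to move open sets around is taken from \cite[Section 5]{Si}.

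\begin{prop}\label{prop:wa}
There is a finite $B\subset X(K)$ such that $\spn(B)$ is dense. Moreover, the closure of $X(K)$ in $X(\A_K)$ has the form
\[
\overline{X(K)}=\cN\times\prod_{v\notin T_0}X(K_v),
\]
where $T_0$ is a finite set of places and $\cN$ is open and closed in $\prod_{v\in T_0}X(K_v)$.
\end{prop}
\begin{proof}
Take a general $z\in X(K)$, and let $A$ be the variety of pairs $(a,y)$ with $a\in\Gamma_z^\circ$ and $y\in\Gamma_a^\circ$. It is open in a projective bundle over $\Gamma_z^\circ$, and is smooth and $K$-rational. The map $f(a,y)=y$ is dominant, since its image contains infinitely many divisors $\Gamma_a^\circ$. Its fibre above $y$ is open in $R_y\cap\Pi_z$. By Lemma~\ref{lem:integral} we may shrink $A$ so that $f$ is smooth and its non-empty fibres are geometrically integral.

Let $W\subset A\times A$ be the open set where $f(\alpha_1)$ and $f(\alpha_2)$ span a transversal line, and put $g(\alpha_1,\alpha_2)=f(\alpha_1)\circ f(\alpha_2)$. The map $(y_1,y_2)\mapsto(y_1,y_1\circ y_2)$ is an automorphism of the variety of transversal pairs, so $g$ is smooth. For any $x\in X$, the fibre $g^{-1}(x)$ maps smoothly, with geometrically integral fibres, onto a dense open subset of $f(A)\cap t_xf(A)$. It is therefore non-empty and geometrically integral. By Lemma~\ref{lem:LW}, $g(W(K_v))=X(K_v)$ for $v$ outside a finite set $T_0$. Now $W$ satisfies weak approximation and $g(W(K))\subseteq\spn(z)$. So the closure of $\spn(z)$ contains $\Omega\times\prod_{v\notin T_0}X(K_v)$, where $\Omega=\prod_{v\in T_0}g(W(K_v))$ is open and non-empty.

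Let $\cN$ be the closure of $X(K)$ in $\prod_{v\in T_0}X(K_v)$, and let $c=(c_v)\in\cN$. Choose $y\in X(K)\cap\Omega$ so that all the lines $c_vy$ are transversal. Choose $c'\in X(K)$ close to $c$ and put $b=c'\circ y$. Then $t_b$ maps a neighbourhood $\cN_c$ of $c$ homeomorphically into $\Omega$. At the other places $t_b$ is an involution of a dense open set. Hence the closure of $\spn(z,b)$ contains $\cN_c\times\prod_{v\notin T_0}X(K_v)$. In particular $\cN_c\subseteq\cN$. Finitely many of the $\cN_c$ cover the compact set $\cN$, and we take $B$ to consist of $z$ and the corresponding points $b$.
\end{proof}

\section{The Hasse Principle: A Brief Overview}\label{sec:hp}

Write $\HP{2}$ for the statement of Conjecture~\ref{conj} over $K$. For $m\ge3$, write $\HP{m}$ for the statement that all smooth cubic hypersurfaces of dimension $m$ over $K$ satisfy the Hasse principle. Nothing in this section is new; see also the work of Colliot-Th\'el\`ene and Wittenberg referred to in \cite{AS}. We quote three theorems.

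\begin{thms}[Tian {\cite[Theorem 1.4]{Ti}}]
Let $S$ be a smooth projective geometrically rational surface over a global function field, and $l$ a prime different from the characteristic. If there is a family of local zero-cycles of degree prime to $l$ that is orthogonal to the $l$-primary part of $\Br(S)$, then $S$ has a zero-cycle of degree prime to $l$.
\end{thms}

\begin{thms}[Alexeev and Schreieder {\cite[Theorem 1.2]{AS}}, building on Coray, Ma and Voisin]
A cubic surface over any field that has a point over an extension of degree prime to $3$ has a rational point.
\end{thms}

\begin{thms}[Browning and Vishe \cite{BV}; Hooley \cite{Ho}]
A smooth cubic hypersurface of dimension at least $8$ over a number field has a rational point. Over $\Q$, smooth cubic hypersurfaces of dimension $7$ satisfy the Hasse principle.
\end{thms}

\begin{prop}\label{prop:hp}
The hypotheses of Theorem~\ref{thm:ff} or Theorem~\ref{thm:nf} imply $\HP{n-2}$.
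\end{prop}
\begin{proof}
For a smooth cubic surface $S$, the group $H^1(K,\Pic\overline S)$ vanishes unless the Galois group stabilizes a double-six or a set of nine lines \cite{SD1}, \cite{EJ}. This is a statement about subgroups of $W(E_6)$, so it holds over any field. Thus if the action on the lines is transitive, every class in $\Br(S)$ of order prime to the characteristic is constant. The first two theorems, with $l=3$, now give $\HP{2}$ over function fields.

In view of the third theorem, it remains to see that $\HP{m}$ implies $\HP{m+1}$. Let $Y$ be a smooth cubic of dimension $m+1\ge3$ with points everywhere locally. All its hyperplane sections are geometrically integral. Applying Lemma~\ref{lem:LW}(i) to the family of their smooth loci, we find that they all have $K_v$-points for $v$ outside a finite set $T$. For $v\in T$, a non-empty open set of hyperplane sections have $K_v$-points. If $m=2$, the lines on the smooth sections form a geometrically irreducible cover, because the Fano surface of $Y$ is geometrically irreducible \cite{AK}. By weak approximation on the dual space, together with Lemma~\ref{lem:LW}(ii), there is a smooth section to which $\HP{m}$ applies.
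\end{proof}

\section{Intersections of Tangent Sections}\label{sec:links}

From now on we assume the hypotheses of Theorem~\ref{thm:ff} or Theorem~\ref{thm:nf}, and $\Sigma$ denotes an arbitrary dense saturated set. In this section and the next we fix $z\in X^\circ(K)$ such that $Q=Q_z$ is isotropic over $K$. We do not suppose that $z\in\Sigma$.

\begin{lem}\label{lem:link}
Let $H\subset\Pi_z$ be a $K$-hyperplane through $z$, and let $v_0$ be a place. There are $K$-hyperplanes $H_i\subset\Pi_z$, converging $v_0$-adically to $H$, such that $Y_i=X\cap H_i$ is smooth and $\emptyset\ne Y_i(K)\subseteq\Sigma$.
\end{lem}
\begin{proof}
Every hyperplane section of $\Gamma_z$ is geometrically integral. For otherwise $\Gamma_z$ has an equation $l_1q_1+l_2q_2=0$ with $l_i$ linear. Its singular scheme then contains $l_1=l_2=q_1=q_2=0$, which has positive dimension or length $4$. This is impossible, as the singular scheme is the reduced point $z$.

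By Lemma~\ref{lem:LW}(i) there is a finite set $T\supseteq T_0\cup\{v_0\}$ outside which all hyperplane sections of $\Gamma_z$ have local points. The $K$-points of $\Gamma_z^\circ\cap H$ are smooth points of $X\cap H$, so for $v\in T$ any section $v$-adically close to $X\cap H$ has a $K_v$-point.

Write $H=\{\ip{\nu}{u}=0\}$. By Proposition~\ref{prop:wa} and the density of $\Sigma$, we can choose a general $z'\in\Sigma$ that is, at each place of $T$, arbitrarily close to $z$ in a direction arbitrarily close to $\nu$. If $n=4$ we also impose on $z'$ the conditions outside $T$ supplied by Lemmas~\ref{lem:mono} and~\ref{lem:LW}(ii). By \eqref{eqn:limit} the hyperplane $\pi(z')$ is close to $H$ at the places of $T$. So $Y=\Gamma_z\cap\Gamma_{z'}$ is smooth and everywhere locally soluble, and $Y(K)\ne\emptyset$ by $\HP{n-2}$. The points of $Y$ are smooth on $\Gamma_{z'}$, so $Y(K)\subseteq\Sigma$ by Lemma~\ref{lem:fill}.
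\end{proof}

We have no control over the position of the rational points on $Y_i$. The next lemma compensates for this by using secants through conjugate quadratic points, a device familiar from \cite{Ma} and \cite{SD2}.

\begin{lem}\label{lem:boundary}
For every place $v$, the closure of the image of $\Sigma\cap\Gamma_z^\circ$ in $\PP(U)(K_v)$ meets the quadric $Q=0$.
\end{lem}
\begin{proof}
Suppose not. Then the closure $\cC$ of $\Sigma\cap\Gamma_z^\circ$ in $X(K_v)$ is a compact subset of $\Gamma_z^\circ(K_v)$. Choose a hyperplane $U_0\subset U$ on which $Q$ is non-degenerate and isotropic. Let $H$ be the corresponding hyperplane through $z$, and take $Y_i$ as in Lemma~\ref{lem:link} with $v_0=v$. Choose $y_i\in Y_i(K)\cap\Gamma_z^\circ$. After passing to a subsequence, $y_i\to y\in\cC\cap H$.

Suppose that a transversal line in $H$ cuts out $K_v$-points $y,p,p^*$. Let $a\in\Gamma_p^\circ\cap H$ and $b\in\Gamma_{p^*}^\circ\cap H$ be $K_v$-points for which $a\circ b$ is defined and lies in $\Gamma_z^\circ$. We claim that $a\circ b\in\cC$. To see this, take $K$-lines in $H_i$ through $y_i$ converging to the given line. For large $i$ the residual intersection is a point of $Y_i(L)$, where $L$ is a quadratic \'etale $K$-algebra with $L\otimes K_v=K_v\times K_v$, and its two components are close to $p$ and $p^*$. The lines tangent to $Y_i$ at this point form a projective space over $L$. As $L$ is dense in $K_v\times K_v$, one of them has components close to the lines $pa$ and $p^*b$. Its residual point in $Y_i(L)$ has components close to $a$ and $b$. The secant through this conjugate pair is a $K$-line, and its third point is a point of $Y_i(K)\subseteq\Sigma$ close to $a\circ b$. This proves the claim.

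Write $y=[q+q']$ with $q,q'\in U_0\otimes K_v$ isotropic and $C(q)C(q')\ne0$. This is possible because $D_z$, being irreducible of degree $6$, does not contain the quadric in $\PP(U_0)$. Put $c=-C(q')/C(q)$ and, for $s\in K_v$ of large absolute value,
\[
p=[sq+q'],\qquad p^*=[cs^{-1}q+q'],\qquad a=[cs^{-2}q+q'].
\]
By \eqref{eqn:nodal} the points $y,p,p^*$ lie on a transversal line, and $a\in\Gamma_p^\circ$. Let $|s|_v\to\infty$. Then $a$ and $p^*$ tend to $z$ in the direction $q'$, so by \eqref{eqn:limit} the hyperplane $\Pi_{p^*}\cap\Pi_z$ tends to $\{\ip{q'}{u}=0\}$. Choose $u_0\in U_0\otimes K_v$ with $\ip{q'}{u_0}=0$ and $Q(u_0)\ne0$. The limit hyperplane meets $X\cap H$ transversally at $[u_0]$. The Implicit Function Theorem gives $K_v$-points $b\in\Gamma_{p^*}\cap H$ tending to $[u_0]$. Since $F(z,[u_0],[u_0])\ne0$, these eventually lie in $\Gamma_{p^*}^\circ$.

The line $ab$ tends to the line that cuts out $2z+[u_0]$, and so $a\circ b\to z$. Its projection to $\PP(U)$ tends to the line through $q'$ and $u_0$, which meets the quadric only at $q'$ and hence misses $D_z$. So eventually $a\circ b\in\Gamma_z^\circ$. By the claim $z\in\cC$, a contradiction.
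\end{proof}

\section{An Orthogonal Group}\label{sec:orth}

We keep the notation of Section~\ref{sec:links}. Put
\[
\Sigma_z=\{u\in U: Q(u)\neq0,\ [u]\in\Sigma\},\qquad G=\{g\in\mathrm O(Q):g\Sigma_z=\Sigma_z\}.
\]
For $Q(b)\ne0$ let $\sigma_b(u)=u-\ip{u}{b}b/Q(b)$ be the reflection in $b$. The secant construction on $\Gamma_z$ depends on $C$, but this dependence cancels when a tangent is followed by a secant.

\begin{lem}\label{lem:refl}
If $b\in\Sigma_z$ then $\sigma_b\in G$.
\end{lem}
\begin{proof}
Let $a\in\Sigma_z$ be independent of $b$; we must show that $\sigma_ba\in\Sigma_z$. Write $a=s_0b+b'$ with $\ip{b}{b'}=0$, and restrict to vectors $u=sb+tb'$. The binary forms $t^2$ and $Q$ are coprime, so $C=t^2m-\mu Q$ for linear forms $m,\mu$. The plane through $z$, $[a]$, $[b]$ meets $X$ in
\[
(w-\mu)Q+t^2m=0.
\]
If $m=0$, the line $w=\mu$ lies in $X$ and contains $[b]$ and $[\sigma_ba]$. As $[b]$ is not Eckardt, Lemma~\ref{lem:fill}(ii) applies. If $m\ne0$, let $p$ be the point $w-\mu=m=0$. Since $Q-Q(a)t^2=Q(b)(s^2-s_0^2t^2)$, the lines $w=\mu$ and $w=\mu-m/Q(a)$ cut out, respectively,
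\begin{equation}\label{eqn:two}
2[b]+p\qquad\text{and}\qquad[a]+[\sigma_ba]+p .
\end{equation}
Hence $p\in\Sigma$, and then $[\sigma_ba]\in\Sigma$.
\end{proof}

Let $e\neq0$ be isotropic. The set $A_e=\{u\in U/Ke:\ip{u}{e}=1\}$ is an affine space under $e^\perp/Ke$. Each of its points has a unique isotropic representative $f$. Let $P_e$ be the group of isometries $g$ that act trivially on $e^\perp/Ke$ and satisfy $ge=\rho e$ for some $\rho\in K^*$. It acts faithfully on $A_e$ by $u\mapsto\rho\,gu$, an affine map with linear part $\rho$. The translations form the group $E_e$ of \emph{Eichler transformations}
\[
u\mapsto u+\ip{u}{e}m-\bigl(\ip{u}{m}+Q(m)\ip{u}{e}\bigr)e,\qquad m\in e^\perp .
\]
The homothety with centre $f$ and ratio $\rho$ is the isometry $h_f(\rho)$ that multiplies $e$ by $\rho$ and $f$ by $\rho^{-1}$, and fixes their orthogonal complement. We have $Q(f+\kappa e)=\kappa$, and
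\begin{equation}\label{eqn:homo}
\sigma_{f+\kappa e}(e)=-f/\kappa,\qquad\sigma_{f+\kappa'e}\,\sigma_{f+\kappa e}=h_f(\kappa'/\kappa).
\end{equation}

\begin{prop}\label{prop:eichler}
The group $G$ contains $E_e$ for every isotropic $e\ne0$, and is transitive on isotropic lines.
\end{prop}
\begin{proof}
Fix one of the smooth cubics $Y$ given by Lemma~\ref{lem:link}. Its hyperplane misses $z$, so we may take it to be $w=0$. Then $Y$ is the hypersurface $C=0$ in $\PP(U)$, and its $K$-points off the quadric belong to $\Sigma_z$. A general plane tangent to $Y$ at a general $K$-point cuts out an integral singular cubic. Parametrizing it gives a $K$-morphism $\gamma:\PP^1\to Y$ of degree $3$ whose image is not in the quadric. As $Q\circ\gamma$ has degree $6$, it has a zero $t_0$ whose multiplicity $k$ is non-zero in $K$. Put $q=\gamma(t_0)$. Since $Y$ is smooth, $dC_q\neq0$, and we can choose an isotropic $e\in U$ with
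\[
C(e)\,\ip{q}{e}\,dC_q(e)\ne0 .
\]
Define a rational function on $\PP(U)$ by
\[
\rho(a)=\frac{C(\sigma_ae)}{C(e)}=\frac{C(e)-\tau\,dC_e(a)+\tau^2dC_a(e)-\tau^3C(a)}{C(e)},\qquad\tau=\frac{\ip{a}{e}}{Q(a)} .
\]
As $C\circ\gamma=0$, the function $\phi=\rho\circ\gamma$ has a pole of order exactly $2k$ at $t_0$. In particular $\phi'\ne0$.

Let $a\in\Sigma_z$ satisfy $\ip{a}{e}\rho(a)\ne0$, and scale it so that $a=f+\kappa e$ with $f\in A_e$ isotropic. By \eqref{eqn:homo} we have $\rho(a)=-C(f)/(\kappa^3C(e))$. By \eqref{eqn:nodal}, $[f+\rho(a)\kappa e]$ is the residual point of a tangent at $[a]$, so it lies in $\Sigma$. Lemma~\ref{lem:refl} and \eqref{eqn:homo} give
\begin{equation}\label{eqn:inG}
h_f(\rho(a))\in G.
\end{equation}
Let $R\subseteq K$ be the ring generated by these values $\rho(a)$. Conjugating by \eqref{eqn:inG} shows that $G\cap E_e$ is an $R$-submodule of $E_e\cong e^\perp/Ke$.

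We claim that $R=K$. Let $v$ be a non-Archimedean place. By Lemma~\ref{lem:boundary}, the image of $\Sigma_z$ accumulates at a $K_v$-point $q_v$ of the quadric. By Lemma~\ref{lem:refl} it also accumulates at $\sigma_bq_v$ for general $b\in Y(K)$. This is the second intersection of the line $q_vb$ with the quadric. Since $Y$ is not a cone, these points are Zariski dense in the quadric. So we may assume that $C(q_v)\ip{q_v}{e}\ne0$, and then $|\rho(a)|_v\to\infty$ as $a\to q_v$. Thus $R$ lies in no proper valuation ring of $K$. It follows that $K$ is integral over $R$, so that $R$ is an infinite field and $K/R$ is finite. Let $\lambda:K\to R$ be an $R$-linear form vanishing on $R$. Choose $t_1\in K$ at which $\phi$ is regular and $\phi'(t_1)\ne0$. For $\xi\in K$, the map $r\mapsto\lambda(\phi(t_1+r\xi))$ is a rational function over $R$. It vanishes for almost all $r\in R$, because $\phi(t)\in R$ for almost all $t\in K$. Differentiating at $r=0$ gives $\lambda(\phi'(t_1)\xi)=0$. Hence $\lambda=0$, and the claim follows.

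So $G\cap E_e$ is a $K$-subspace. The commutator of two non-trivial homotheties with centres $f,f'$ is the translation by a non-zero multiple of $f-f'$. For general $a\in Y(K)$ we have $\rho(a)\ne0,1$. The centre in \eqref{eqn:inG} is the projection of $a$ from the point $e\notin Y$, so these centres are Zariski dense in $A_e$. Therefore $E_e\subseteq G$.

Finally, $E_e$ is transitive on the isotropic lines not orthogonal to $e$, and one of these is $K\sigma_ae$. So each such line $Kf$ is in the $G$-orbit of $Ke$, and $E_f\subseteq G$. Given any isotropic $e'\ne0$, choose $f$ orthogonal to neither $e$ nor $e'$. Then $E_f$ carries $Ke$ to $Ke'$.
\end{proof}

\begin{prop}\label{prop:classes}
There is a coset $\Delta$ of a subgroup $N\subseteq K^*$ containing $K^{*2}$ such that
\[
\Sigma_z=\{u\in U:Q(u)\in\Delta\}.
\]
Moreover:
\begin{enumerate}
\item[(i)] if $e,f$ are isotropic, then $-C(e)C(f)\ip{e}{f}$ belongs to $\Delta\cup\{0\}$;
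\item[(ii)] if $Q(u)\ne0$ and $u$ is orthogonal to a non-zero isotropic vector, then $u\in\Sigma_z$.
\end{enumerate}
\end{prop}
\begin{proof}
For isotropic $e\ne0$ let $\Delta_e=\{Q(u):u\in\Sigma_z,\ \ip{u}{e}=1\}$. As $E_e$ is transitive on $A_e$, we have $f+\kappa e\in\Sigma_z$ if and only if $\kappa\in\Delta_e$, for any isotropic $f$ with $\ip ef=1$. Clearly $\Delta_{ge}=\Delta_e$ for $g\in G$, and $\Delta_{te}=t^{-2}\Delta_e$ for $t\in K^*$. So the sets $\Delta_e$ are non-empty and differ only by square factors.

Suppose $C(e)C(f)\ip ef\ne0$, and put $c=-C(f)/(C(e)\ip ef^3)$. By \eqref{eqn:nodal}, $\Delta_e$ is stable under $(\kappa_1,\kappa_2)\mapsto c/(\kappa_1\kappa_2)$, and hence under $(\kappa_1,\kappa_2,\kappa_3)\mapsto\kappa_1\kappa_2/\kappa_3$. Thus $\Delta_e$ is a coset of a subgroup $N$, which does not depend on $e$, and
\begin{equation}\label{eqn:c}
-\frac{C(f)}{C(e)\ip ef^3}\in\kappa^3N\qquad(\kappa\in\Delta_e).
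\end{equation}

Fix isotropic $f,f'$ with $\ip f{f'}=1$ and $C(f)C(f')\ne0$. Let $m$ be orthogonal to both, with $Q(m)\ne0$. The vector
\[
e_t=tf-t^{-1}Q(m)f'+m
\]
is isotropic, with $\ip{e_t}{f'}=t$ and $\ip{e_t}f=-Q(m)/t$, and $C(e_t)\ne0$ for almost all $t\in K^*$. Dividing \eqref{eqn:c} for $(e_t,f)$ by \eqref{eqn:c} for $(e_t,f')$, we find that $t^6$ lies in one coset of $N$ for almost all $t$. Hence $K^{*6}\subseteq N$. Next, $\mathrm{SL}_2(K)$ acts on the span of $f,m,f'$ as it does on binary quadratic forms. Its two unipotent triangular subgroups, which generate it, map into $E_f$ and $E_{f'}$. So $G$ contains the image of $\operatorname{diag}(t,t^{-1})$, which multiplies $f$ by $t^2$. Hence $K^{*4}\subseteq N$.

It follows that $K^{*2}\subseteq N$, and that $\Delta=\Delta_e$ is independent of $e$. As the isotropic vectors span $U$, this proves the description of $\Sigma_z$. Part (i) is \eqref{eqn:c}. A product of three elements of $\Delta$ lies in $\Delta$, so applying (i) to the three pairs taken from $f,f',e_t$ gives $Q(m)\in\Delta$. This proves (ii), because every $e^\perp/Ke$ is isometric to the orthogonal complement of $f$ and $f'$.
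\end{proof}

\begin{cor}\label{cor:hyper}
Let $y\in\Gamma_z^\circ(K)$. For a general $K$-line $\ell\subset\Pi_z$ tangent to $X$ at $y$, the residual point $\ell\cdot X-2y$ belongs to $\Sigma$.
\end{cor}
\begin{proof}
Write $y=[b]$ and choose an isotropic $e$ with $\ip be\ne0$. The line $\ell$ projects to a general line through $b$ in $\PP(U)$. This misses $D_z$, and meets $e^\perp$ at a vector $a$ with $Q(a)\ne0$. Both $a$ and $\sigma_ba$ lie in $\Sigma_z$ by Proposition~\ref{prop:classes}. The computation leading to \eqref{eqn:two} did not use that $b\in\Sigma_z$. It shows that the residual point $p$ is collinear with $[a]$ and $[\sigma_ba]$.
\end{proof}

\section{Good Points}\label{sec:good}

For a place $v$ that is not real, let $\cG_v$ be the set of $x\in X(K_v)$ such that $Q_x=0$ has a non-singular $K_v$-point. For real $v$ we require instead a non-singular real solution of $Q_x=C_x=0$. The sets $\cG_v$ are open. We call $x\in X^\circ(K)$ \emph{good} if it lies in every $\cG_v$. By the Hasse-Minkowski Theorem, $Q_x$ is then isotropic over $K$, so there is a $K$-line $\ell\not\subset X$ with $\ell\cdot X=3x$. Good points are thus $K$-ternary in the sense of \cite{Si}. We construct them by the fibration method.

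\begin{lem}\label{lem:curve}
Let $\gamma:\PP^1\to X\setminus Z$ be a $K$-morphism whose image meets $X^\circ$. If $\gamma(\PP^1(K_v))$ meets $\cG_v$ for every $v$, then $\gamma(t)$ is good for infinitely many $t\in K$.
\end{lem}
\begin{proof}
The quadrics $Q_{\gamma(t)}=0$ have rank at least $3$, so their smooth loci are geometrically integral. By Lemma~\ref{lem:LW}(i), $\gamma(\PP^1(K_v))\subseteq\cG_v$ for almost all $v$. At the remaining places use weak approximation on $\PP^1$.
\end{proof}

\begin{lem}\label{lem:local}
For any finite set of places $T$, the points of $X(K)$ that lie in $\cG_v$ for all $v\in T$ are Zariski dense.
\end{lem}
\begin{proof}
As $\overline{X(K)}$ is open, it is enough to find $(y_v)\in\overline{X(K)}$ with $y_v\in\cG_v$ for all $v$. Take $z\in X^\circ(K)$. In case (c) of Theorem~\ref{thm:nf} we can and do choose $z$ in $\cG_v$ for all $v\mid3$, again because $\overline{X(K)}$ is open. By weak approximation on $\Gamma_z^\circ$, we may choose each $y_v$ freely in the closure of $\Gamma_z^\circ(K_v)$.

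Suppose $v$ is not real. If $Q_z$ is isotropic over $K_v$, then $z$ is in this closure and we take $y_v=z$. Otherwise $n=4$, the place $v$ is non-Archimedean of residue characteristic $p\ne3$, and $Q_z$ is the norm form of the quaternion division algebra over $K_v$. This algebra contains every quadratic extension of $K_v$; choose one, $L$, different from $K_v(\sqrt{-3})$. A non-empty open set of $K_v$-lines $\lambda\subset\PP(U)$ meet the quadric in conjugate $L$-points $q,\overline q$. The $K_v$-points of $\Gamma_z^\circ$ above $\lambda$ are the $[sq+\overline q]$ with $s$ in the norm one group $L^1$. This is the product of a finite group and a pro-$p$ group, and has no element of order $3$. So for general $\lambda$ we can solve $s^3=-C(\overline q)/C(q)$ in $L^1$. By \eqref{eqn:nodal} we obtain a point $y_v$ at which the tangent direction above $\lambda$ is isotropic.

For general $\lambda$ this point lies in $X^\circ$, and hence in $\cG_v$. Indeed, consider the pairs $(y,\lambda)$ where $y\in\Gamma_z^\circ\setminus X^\circ$ lies above $\lambda$ and the corresponding tangent direction is isotropic. Those with $y\in Z$ form a set of dimension at most $1+2$. If $y\notin Z$ then $Q_y$ does not vanish on a hyperplane, so the others form a set of dimension at most $2+1$. The lines $\lambda$ form a variety of dimension $4$.

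Now suppose $v$ is real. Since $X$ has odd degree, some connected component $X_1$ of $X(\R)$ has non-zero mod $2$ homology class in $\PP^{n+1}(\R)$. It meets every non-contractible loop, and so contains the image of $\PP^1(\R)$ under every real morphism $\PP^1\to X$ of odd degree. In particular $X_1$ meets $\Gamma_z^\circ(\R)$ and contains all real lines of $X$. As $\overline{X(K)}$ is open and closed, we may move $y_v$ anywhere in $X_1$. Real lines exist, because $27$ is odd. They are Zariski dense in the Fano scheme, which is smooth and geometrically irreducible \cite{AK}, and the lines cover $X$. So some real line contains a real point $y_v\in X^\circ$. Then $D_{y_v}$ is smooth and has a real point.
\end{proof}

\begin{prop}\label{prop:good}
A dense saturated set $\Sigma$ that contains all good points equals $X(K)$.
\end{prop}
\begin{proof}
Let $I$ be the smooth geometrically integral variety of triples $(z,y_0,y_1)$ with $z\in X^\circ$ and $y_0,y_1\in\Gamma_z^\circ$. It is open in the irreducible variety defined by $z\in X$ and $y_0,y_1\in\Gamma_z$. As $R_{y_0}\cap R_{y_1}$ is never empty, the map $(y_0,y_1):I\to X\times X$ is dominant. Given $x\in X$, put
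\[
x_0=x\circ y_0,\qquad x_1=x_0\circ y_1 .
\]
For every $x$, the triples for which both lines are transversal and $x_0,x_1\in X^\circ$ form a dense open subset $I_x\subset I$. Apply Lemma~\ref{lem:LW}(i) to the variety over $X$ that parametrizes $x$, a triple in $I_x$, and a point of $Q_{x_1}=0$. We obtain a finite set $T$, containing $T_0$ and the Archimedean places, with the following property: if $v\notin T$ and $x\in X(K_v)$, then some triple in $I_x(K_v)$ has $x_1\in\cG_v$.

Let $x\in X(K)$. By Lemma~\ref{lem:local} there is a general $x^*\in X(K)$ lying in $\cG_v$ for $v\in T$. Choose $c\in\Sigma$ close to $x\circ x^*$ at these places. It suffices to show that $c\circ x\in\Sigma$. So we may assume that $x\in X^\circ$ and that $x\in\cG_v$ for $v\in T$. Let $T_1$ be the finite set of places where $x\notin\cG_v$; we may assume it is non-empty. It is disjoint from $T$, so $\Sigma$ is dense in $\prod_{v\in T_1}X(K_v)$. Approximating first $z$ and then two tangent directions at $z$, we find a general triple in $I_x(K)$ with $z\in\Sigma$ and $x_1\in\cG_v$ for all $v\in T_1$.

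The plane through $z,y_0,y_1$ cuts out an integral cubic $E$ singular at $z$. Let $Z'$ be the closed set consisting of the lines of $X$ through $x_0$ and the points that $t_{x_0}$ maps into $Z$. Then $\dim Z'\le n-2$ and $y_0\notin Z'$. We claim that $E\cap Z'=\emptyset$, as the triple is general. Indeed, with $y_0$ fixed, $Z'$ is fixed, while $z$ and $\Pi_z$ vary in families of dimension $n-1\ge3$. The hyperplanes containing a given variety of dimension $n-2$ form a family of dimension at most $2$. So in general $z\notin Z'$ and $\dim(Z'\cap\Pi_z)\le n-3$. The line $zy_0$ then misses $Z'$, and so does a general plane through it in $\Pi_z$.

Composing the normalization of $E$ with $t_{x_0}$ thus gives a morphism $\PP^1\to X\setminus Z$, which takes the values $x$ and $x_1$ at $K$-points. For each $v$, one of these two points is in $\cG_v$. By Lemma~\ref{lem:curve}, $x_0\circ y$ is good for some $y\in\Gamma_z^\circ(K)$. Since $y,y_0\in\Sigma$, we conclude first that $x_0\in\Sigma$ and then that $x\in\Sigma$.
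\end{proof}

\section{Proof of Theorems~\ref{thm:ff}, \ref{thm:nf} and~\ref{thm:lg}}\label{sec:proof}

Let $\Sigma$ be dense and saturated. By Lemma~\ref{lem:half}, so are $\Sigma'$ and $\Sigma''=(\Sigma')'$. The results of Sections~\ref{sec:links} to~\ref{sec:good} therefore apply to all three sets.

\begin{lem}\label{lem:first}
Let $z$ be good. There is a dense open subset $\Gamma'\subseteq\Gamma_z^\circ$ all of whose good points lie in $\Sigma'$.
\end{lem}
\begin{proof}
Take $\Gamma'$ from Lemma~\ref{lem:restr}, and let $y\in\Gamma'(K)$ be good. Apply Proposition~\ref{prop:classes} to $\Sigma$ at the point $y$, obtaining $\Delta$ and $N$. We must show that $\Delta=K^*$. Let $U_0\subset U_y$ be the hyperplane of directions in $\Pi_z$. The restriction of $Q_y$ to $U_0$ is non-degenerate of rank $n-1\ge3$. By Corollary~\ref{cor:hyper}, $\Sigma_y$ contains the general vector of $U_0$.

Let $\alpha\in K^*$ be positive at all real places, if there are any. The form $Q_y(u)-\alpha Q_y(u')$ on $U_0\oplus U_0$ has rank at least $6$ and is indefinite at the real places, so it is isotropic over $K$. A general zero gives $\alpha=Q_y(u)/Q_y(u')$ with $u,u'\in\Sigma_y$. Hence $\alpha\in N$.

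It remains to show that $\Delta$ contains elements with arbitrary signs. At each real place fix a real point of $D_y$. Choose an isotropic $e\in U_y$ orthogonal to none of these points, with $C_y(e)\ne0$. Near each of them, $C_y(f)\ip ef$ takes both signs on the real quadric $Q_y(f)=0$. Weak approximation on the quadric and Proposition~\ref{prop:classes}(i) complete the proof.
\end{proof}

\begin{lem}\label{lem:second}
Every good point lies in $\Sigma''$.
\end{lem}
\begin{proof}
Let $z$ be good, and apply Proposition~\ref{prop:classes} to $\Sigma'$ at $z$, obtaining a coset $\Delta'$. Let $\kappa\in K^*$. Choose general isotropic $e,f\in U_z$ with $\ip ef=1$. The line they span in $\PP(U_z)$ meets the image of $\Gamma'$. It misses $D_z$ and the image of $\Gamma_z\cap Z$, as these have codimension at least $2$. Hence $\gamma(t)=[f+\kappa t^2e]$ extends to a morphism $\PP^1\to X\setminus Z$, and $\gamma(0)=z$ is good. By Lemmas~\ref{lem:curve} and~\ref{lem:first}, $\gamma(t)\in\Sigma'$ for some $t\in K^*$. Thus $\kappa\in\Delta'$. So $\Delta'=K^*$ and $\Gamma_z^\circ(K)\subseteq\Sigma'$, as required.
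\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lg}]
By Lemma~\ref{lem:second} and Proposition~\ref{prop:good}, $\Sigma''=X(K)$. Lemma~\ref{lem:flex}, applied to $\Sigma'$, shows that $\Sigma'$ contains all good points. So $\Sigma'=X(K)$ by Proposition~\ref{prop:good}. Repeating these two steps with $\Sigma$ in place of $\Sigma'$ gives $\Sigma=X(K)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ff} and~\ref{thm:nf}]
We may assume $X(K)\ne\emptyset$. Proposition~\ref{prop:wa} gives a finite set $B$ whose span is dense, and $\spn(B)=X(K)$ by Theorem~\ref{thm:lg}.
\end{proof}

Siksek's definition of $H_S(K)$ in \cite{Si} makes sense in any dimension. The group $H_X(K)$ is the free abelian group on $X(K)$, modulo the relations that give all collinear triples $x_1+x_2+x_3$ one and the same class $h$. Its degree $0$ part is $H_X^0(K)$.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:ff} or Theorem~\ref{thm:nf}, the group $H_X^0(K)$ is finite.
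\end{cor}
\begin{proof}
If $\spn(B)=X(K)$, then $B$ and $h$ generate $H_X(K)$. So $H_X^0(K)$ is finitely generated. It is killed by $6$, by an argument of Manin \cite{Ma}. Indeed, if $x$ is Eckardt then $3x=h$. If not, then every point of $\Gamma_x^\circ(K)$ has class $h-2x$, and some three of these points are collinear. In either case $6x=2h$.
\end{proof}

\end{document}
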